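\documentclass[a4paper, 10pt]{amsart}
\usepackage[top=80pt,bottom=65pt,left=70pt,right=70pt]{geometry}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title{On the cuspidality of Eisenstein maximal ideals of square-free level}
\author{Claude}
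\date{Autonomous unpublished manuscript}
\subjclass[2020]{11G18, 11F33, 14G35}
\keywords{Eisenstein ideals, Cuspidal groups}

\begin{abstract}
Let $N$ be square-free. Yoo proved that every Eisenstein maximal ideal of level $N$ kills a non-zero point of the cuspidal group of $J_0(N)$. We give a short proof of this theorem in all residue characteristics, including $2$, $3$ and the primes dividing $N$. It determines neither the index of an Eisenstein ideal nor the exact order of a cuspidal divisor, and it does not assume the case of prime level.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Fix a square-free integer $N>6$. Write $J_0(N)$ for the Jacobian of the modular curve $X_0(N)$, and $\T(N)$ for the ring of endomorphisms of $J_0(N)$ generated by all the Hecke operators $T_n$. Each maximal ideal $\m$ of $\T(N)$ has a semisimple two-dimensional Galois representation $\rho_\m$, and $\m$ is \textit{Eisenstein} when $\rho_\m$ is reducible. By the Chebotarev and Brauer--Nesbitt theorems, this happens whenever $\m$ contains
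$$
\cI_0(N):=(T_r-r-1~:~r\nmid N \text{ prime});
$$
the converse is part of Proposition \ref{prop:class} below. The \textit{cuspidal group} $\cC_N\subset J_0(N)$ consists of the classes of degree $0$ divisors supported on the cusps.

The purpose of this note is to give a simpler proof of the following theorem, which was conjectured by Ribet and proved by Yoo \cite[Theorem 1.1]{Yoo16}.

\begin{thm}[Main theorem]\label{thm:main}
We have $\cC_N[\m]\neq 0$ for every Eisenstein maximal ideal $\m$ of $\T(N)$.
\end{thm}

As usual, we write $U_p$ for $T_p$ when $p$ divides the level. For a divisor $M$ of $N$, put
$$
I_{M,N}:=(U_p-1 \text{ for } p\mid M,\quad U_p-p \text{ for } p\mid N/M,\quad \cI_0(N)),
$$
$$
\kappa(M,N):=\frac1{24}\prod_{p\mid M}(p-1)\prod_{p\mid N/M}(p^2-1).
$$
In \S\ref{sec:ideals} we describe the Eisenstein maximal ideals by the standard argument.

\begin{prop}\label{prop:class}
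Let $\m\subset\T(N)$ be an Eisenstein maximal ideal of residue characteristic $\ell$. There are divisors $M\mid L\mid N$ with $\ell\nmid L/M$ such that $\m=(\ell, I_{M,N})$ and $(\ell, I_{M,L})$ is a maximal ideal of $\T(L)$.
\end{prop}

For $M>1$, let $C_{M,N}\in\cC_N$ be the class of the divisor $D_{M,N}:=\sum_{c\mid M}\mu(c)P_c$, where $P_c$ is the cusp $1/c$. In \S\ref{sec:cusp} we bound its order from below with a single eta quotient, and in \S\ref{sec:series} the logarithmic derivative of that quotient shows that $I_{M,N}$ kills $C_{M,N}$.

\begin{prop}\label{prop:order}
Let $M>1$. The order of $C_{M,N}$ is an integer multiple of $\kappa(M,N)$. If $M$ is prime, it is also an integer multiple of $(M-1)/12$.
\end{prop}

The main step, carried out in \S\ref{sec:char}, is the following. (See \S\ref{sec:notation} for divisibility of rational numbers.)

\begin{thm}\label{thm:char}
Let $L$ be square-free, let $M\mid L$, and let $\ell$ be a prime not dividing $L/M$. Suppose that $(\ell,I_{M,L})$ is a maximal ideal of $\T(L)$.
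\begin{enumerate}
\item If $1<M<L$, then $\ell$ divides $\kappa(M,L)$.
\item If $M=L$, then $\ell$ divides $\varphi(L)$.
\item If $M=1$, then $\ell$ divides $\varphi(L)/2$.
\end{enumerate}
\end{thm}

The main theorem follows in a few lines in \S\ref{sec:proof}.

The proof in \cite{Yoo16} finds the exact order of $C_{M,N}$ by inverting a matrix indexed by the divisors of $N$, a computation later shortened in \cite{Yoo19}. It then finds the index of $I_{M,N}$, in some cases only up to powers of $2$. This uses modular forms over $\Z/\ell^a\Z$, results of Mazur \cite{M77}, Katz and Ohta \cite{Oh14} on such forms, and the structure of the $\ell$-old quotient of the Hecke ring. The cases $\ell=2$, $\ell=3$ and $\ell\geq5$ are argued separately, and the first relies on Mazur's theorem for prime level. For $\ell\nmid 6N$, Theorem \ref{thm:main} also follows from the work of Ribet and Wake \cite{RW22}. They compute no orders, but they quote the result of Ribet and Yoo that deals with $M=1$. These papers prove finer statements that we do not recover. We make no use of the recent proof that $\cC_N$ is the whole rational torsion subgroup \cite{NNWZZ}.

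Several of our ingredients come from earlier work. The objects $I_{M,N}$ and $C_{M,N}$, the method of \S\ref{sec:ideals}, and the residue argument for Theorem \ref{thm:char}(1) are those of \cite{Yoo16}. The use of integrality of modular units in place of an order computation follows \cite{RW22}, which builds on Stevens \cite{Ste85}, and the square condition in \S\ref{sec:cusp} is Ligozat's \cite{Li75}. Stabilizing at an auxiliary prime is a familiar device, and the idea of enlarging the invariance group of a form modulo $\ell$ comes from \cite[II, Lemma 5.9]{M77}.

The simplification lies mainly in the extreme cases $M=L$ and $M=1$. An auxiliary prime reduces the first to the easy case (1). The second reduces to Sturm's bound on $\Gamma_0(2)$ or $\Gamma_0(3)$, and the factor $1/2$ it yields is exactly what prime level requires at $\ell=2$. As a result we work only with classical modular forms and congruences modulo a prime, and one argument covers every $\ell$.

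\subsection{Notation}\label{sec:notation}
The letters $p$, $r$, $\ell$ denote primes, and $\mu$, $\varphi$, $\sigma$ are the M\"obius, Euler and divisor sum functions. We say that $\ell$ \textit{divides} $x\in\Q$ if $x\in\ell\Z_{(\ell)}$. We put $q=e^{2\pi iz}$, write $a_n(f)$ for the coefficient of $q^n$ in $f$, and set $V_df(z):=f(dz)$. Dedekind's eta function is $\eta$, and $\Delta=\eta^{24}$.

The notation above is used at every square-free level $L$, with $\T(L)=0$ when $X_0(L)$ has genus $0$. The cusps of $X_0(L)$ are the $P_c$ with $c\mid L$. They are rational, and $P_c$ has width $L/c$.

Hecke correspondences act on divisors by the same pull-back and push-forward that give the usual operators on weight $2$ forms, viewed as differentials $f\,dq/q$. (The other convention for the action on $J_0(N)$ is conjugate to this one by the Fricke involution $w_N$. Since $w_N$ preserves $\cC_N$, the choice does not affect Theorem \ref{thm:main}.) Let $S(L)$ be the group of weight $2$ cusp forms on $\Gamma_0(L)$ with coefficients in $\Z$. The pairing $(T,f)\mapsto a_1(Tf)$ between the free $\Z$-modules $\T(L)$ and $S(L)$ is perfect \cite[Theorem 2.2]{R83}.

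\section{Eisenstein ideals}\label{sec:ideals}
Let $F$ be a newform of weight $2$ on $\Gamma_0(N_0)$ with $N_0$ square-free, so that $a_p(F)=\pm1$ for $p\mid N_0$. Let $\lambda$ be a prime of $\overline{\Z}$ above $\ell$, and let $\rho$ be the semisimple mod $\lambda$ representation attached to $F$. Its determinant is the mod $\ell$ cyclotomic character $\chi$. We recall its local properties (\cite[Theorem 3.1]{DDT}; for $p=\ell$ see also \cite[Theorems 2.5 and 2.6]{Ed92} and \cite[Theorem 2]{Wi88}).
\begin{itemize}
\item[(a)] If $p\nmid \ell N_0$, then $\rho$ is unramified at $p$, and $\rho(\Frob_p)$ has trace $a_p(F)$.
\item[(b)] If $p\mid \ell N_0$ and $a_p(F)\notin\lambda$, then the restriction of $\rho$ to a decomposition group at $p$ has semisimplification $\epsilon_p\oplus\epsilon_p^{-1}\chi$, where $\epsilon_p$ is unramified and $\epsilon_p(\Frob_p)=a_p(F)$.
\item[(c)] If $a_\ell(F)\in\lambda$, then $\rho$ is irreducible.
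\end{itemize}

\begin{proof}[Proof of Proposition \ref{prop:class}]
Choose a normalized eigenform $g$ of level $N$ and a prime $\lambda$ such that $\m$ is the kernel of $T_n\mapsto a_n(g) \bmod\lambda$. There is a newform $F$ of level $N_0\mid N$ with
\begin{equation}\label{eq:stab}
g=\prod_{p\mid N/N_0}(1-\beta_pV_p)\,F,
\end{equation}
where $a_p(g)$ and $\beta_p$ are the roots of $X^2-a_p(F)X+p$. By hypothesis $\rho$ is a sum of two characters. By (a)--(c), both are unramified outside $\ell$, and one of them is also unramified at $\ell$, hence trivial. So $\rho=1\oplus\chi$.

On a decomposition group at $\ell$, the character $\chi$ is either ramified or trivial. Hence $\epsilon_\ell=1$, that is, $a_\ell(F)\equiv1 \pmod\lambda$. Now (a) and (b) give $a_p(F)\equiv 1+p$ for all $p\nmid N_0$, and $a_p(F)\equiv 1$ or $p$ for all $p\mid N_0$. It follows that $a_p(g)\equiv 1$ or $p$ for all $p\mid N$. Thus $\m=(\ell,I_{M,N})$, where $M$ is the product of the primes $p\mid N$ with $a_p(g)\equiv1$.

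If $\ell\nmid N/M$, take $L=N$. Otherwise $a_\ell(g)\not\equiv a_\ell(F)$, so $\ell\nmid N_0$. Omitting the factor $p=\ell$ from \eqref{eq:stab} then gives an eigenform of level $L=N/\ell$, and its eigenvalues modulo $\lambda$ show that $(\ell,I_{M,L})$ is maximal.
\end{proof}

\section{The cuspidal group}\label{sec:cusp}
In this section $N$ is any square-free integer and $M>1$ divides $N$. Put $Q=N/M$, $\kappa=\kappa(M,N)$, and
$$
v:=\prod_{d\mid N}\Delta(dz)^{s_d},\qquad s_d:=\mu(d)\,\frac{Q}{(d,Q)}.
$$
Since $M>1$, we have $\sum s_d=0$. So $v$ is a function on $X_0(N)$ whose zeros and poles are cusps.

\begin{lem}\label{lem:div}
The divisor of $v$ is $24\kappa\, D_{M,N}$.
\end{lem}
\begin{proof}
The order of $\Delta(dz)$ at $P_c$ is $N(c,d)^2/(cd)$. Hence the order of $v$ at $P_c$ is a product over the primes $p\mid N$, with the following factors:
$$
\begin{array}{c|cc}
 & p\nmid c & p\mid c\\ \hline
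p\mid M & p-1 & 1-p\\
p\mid Q & p^2-1 & 0
\end{array}
$$
This product is $24\kappa\,\mu(c)$ if $c\mid M$, and $0$ otherwise.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:order}]
By the lemma, $C_{M,N}$ has finite order $n$. Put $t=n/\kappa$. Let $u$ be the function on $X_0(N)$, defined over $\Q$, with divisor $nD_{M,N}$ and leading coefficient $1$ at $\infty$. Then $u^{24\kappa}=v^n$, so
$$
u=\prod_{d\mid N}\eta(dz)^{ts_d}=q^{b}\prod_{m\geq1}(1-q^m)^{e_m},\qquad\text{where } b\in\Z \text{ and } e_m=\sum_{d\mid(m,N)}ts_d .
$$
For large $k$, the product $u\Delta^k$ is a cusp form with rational coefficients, and such a form has bounded denominators \cite[Theorem 3.52]{Sh71}. So $u$ has bounded denominators too. A power of $u$ lies in $\Z((q))$, so $u\in\Z((q))$ by Gauss's lemma. Induction on $m$ now shows that every $e_m$ is an integer. By M\"obius inversion, so is $ts_N=\pm t$. This is the first assertion.

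The transformation law of $\eta$ shows that $u(-1/Nz)$ has leading coefficient $\prod d^{-ts_d/2}$. This number is rational, because $w_N$ is defined over $\Q$. If $M$ is prime, the exponent of $M$ in it is $t\varphi(Q)/2$, which is therefore an integer. The second assertion follows, since
$$
n=t\kappa=\frac{M-1}{12}\cdot\frac{t\varphi(Q)}2\cdot\prod_{p\mid Q}(p+1).
$$
\end{proof}

\section{Eisenstein series}\label{sec:series}
Let $G:=-\frac1{24}+\sum_{n\geq1}\sigma(n)q^n$, so that $d\Delta/\Delta=-24\,G\,dq/q$. Taking the logarithmic derivative of $\Delta(z)/\Delta(mz)$ shows that $mG(mz)-G(z)$ is a modular form of weight $2$ on $\Gamma_0(m)$. Consequently, for any $n\geq1$ and any constants $c_m$,
\begin{equation}\label{eq:modular}
\sum_{m\mid n}\frac{c_m}{m}=0\quad\Longrightarrow\quad \sum_{m\mid n}c_m\,G(mz)\in M_2(\Gamma_0(n)).
\end{equation}

\begin{defn}
For $N$ square-free and $M\mid N$, we set
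$$
E_{M,N}:=\prod_{p\mid M}(1-pV_p)\prod_{p\mid N/M}(1-V_p)\,G=\sum_{d\mid N}\mu(d)\,(d,M)\,G(dz).
$$
\end{defn}

The constant term of $E_{M,N}$ vanishes if $M\neq N$. Its Dirichlet series is
$$
\zeta(s)\zeta(s-1)\prod_{p\mid M}(1-p^{1-s})\prod_{p\mid N/M}(1-p^{-s}).
$$
So the integers $a_n(E_{M,N})$, $n\geq1$, satisfy the Hecke relations of level $N$, with the eigenvalues that define $I_{M,N}$. This holds also for $M=1$, although $E_{1,N}$ is not a modular form.

For $h\in M_2(\Gamma_0(N))$, let $\Res(h)$ be the divisor $\sum_P\Res_P(h\,dq/q)\,P$.

\begin{prop}\label{prop:res}
If $M>1$, then $E_{M,N}\in M_2(\Gamma_0(N))$ and
$$
\Res(E_{M,N})=-\frac{\kappa(M,N)}{N/M}\,D_{M,N}.
$$
Moreover, $I_{M,N}$ kills $C_{M,N}$.
\end{prop}
\begin{proof}
The function $v$ of \S\ref{sec:cusp} satisfies $dv/v=-24(N/M)E_{M,N}\,dq/q$, so Lemma \ref{lem:div} gives the first two assertions. The residue divisor commutes with pull-back and push-forward along finite maps of curves, and hence with the Hecke operators. Therefore $D_{M,N}$ has the same eigenvalues as the eigenform $E_{M,N}$.
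\end{proof}

\begin{lem}\label{lem:cong}
Let $L$ be square-free and $M\mid L$.
\begin{enumerate}
\item The ideal $(\ell,I_{M,L})$ of $\T(L)$ is maximal if and only if some $f\in S(L)$ satisfies $a_n(f)\equiv a_n(E_{M,L})\pmod\ell$ for all $n\geq1$.
\item If it is maximal and $r\nmid L$, then $(\ell,I_{M,Lr})$ and $(\ell,I_{Mr,Lr})$ are maximal in $\T(Lr)$.
\end{enumerate}
\end{lem}
\begin{proof}
We have $T_n\equiv a_n(E_{M,L})$ modulo $I_{M,L}$, so $\T(L)/(\ell,I_{M,L})$ is $\F_\ell$ or $0$. In the first case, lift the quotient map to an additive map $\T(L)\to\Z$, and take the corresponding $f\in S(L)$. Conversely, such an $f$ gives a non-zero element of $S(L)/\ell S(L)$ killed by the ideal, which is therefore proper. For (2), apply (1) to $(1-V_r)f$ and $(1-rV_r)f$.
\end{proof}

\section{The residue characteristic of an Eisenstein ideal}\label{sec:char}
We use two general facts about modular forms. Let $n\geq1$, let $\lambda$ be a prime of $\Z[\zeta_n]$ above $\ell$, and let $\cO$ be the localization of $\Z[\zeta_n]$ at $\lambda$.
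\begin{itemize}
\item \textit{The $q$-expansion principle} (\cite[VII, Corollaire 3.12]{DR73}; see also \cite[Proposition 2.2]{ABR}). Let $\ell^a$ be the exact power of $\ell$ dividing $n$, and let $\gamma\in\Gamma_0(\ell^a)$. If $h\in M_k(\Gamma(n))$ has its expansion in $\cO[[q^{1/n}]]$, then so does $h|_k\gamma$. Since $\lambda\cO$ is principal, $\gamma$ also preserves congruences modulo $\lambda$ between such forms.
\item \textit{Sturm's bound} \cite[Theorem 1]{Stu87}. If $h\in M_k(\Gamma_0(r))$ has coefficients in $\cO$ and is non-zero modulo $\lambda$, then its reduction vanishes at $q=0$ to order at most $k(r+1)/12$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm:char}]
Put $E=E_{M,L}$, and choose $f\in S(L)$ as in Lemma \ref{lem:cong}(1). Note that $L>1$, because $\T(1)=0$.

\medskip
(1) Since $1<M<L$, the series $E$ is a modular form with constant term $0$. So $h=(E-f)/\ell$ is a form on $\Gamma_0(L)$ with integer coefficients. As $\ell\nmid L/M$, the $q$-expansion principle applies with $n=L$ and $\gamma=\mat10M1$. Thus the constant term of $h|_2\gamma$ lies in $\cO$. The residue of $h\,dq/q$ at $P_M$ is $L/M$ times this constant term, so it lies in $\cO$ too. Since $f$ is a cusp form, Proposition \ref{prop:res} shows that this residue is
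$$
\pm\frac{\kappa(M,L)}{\ell\cdot(L/M)}.
$$
Hence $\ell$ divides $\kappa(M,L)$.

\medskip
(2) By Dirichlet's theorem, there is a prime $r\nmid\ell L$ such that $(r^2-1)/24$ is a unit at $\ell$: take $r\equiv3\pmod 8$ if $\ell=2$, and $r\equiv2\pmod{\ell^2}$ otherwise. The ideal $(\ell,I_{L,Lr})$ is maximal by Lemma \ref{lem:cong}(2). By (1), $\ell$ divides
$$
\kappa(L,Lr)=\varphi(L)\cdot\frac{r^2-1}{24},
$$
and so it divides $\varphi(L)$.

\medskip
(3) Here $\ell\nmid L$, $E=\sum_{d\mid L}\mu(d)G(dz)$, and $E-f\in\ell\Z[[q]]$. Suppose that $\ell$ does not divide $\varphi(L)/2$. Let $r=3$ if $\ell=2$, and $r=2$ otherwise. Then
$$
t:=\frac{r-1}{r}\cdot\frac{L}{\varphi(L)}\in\Z_{(\ell)}.
$$
Put $H(z):=G(z)-G(rz)=q+\cdots\in\Z[[q]]$. Since $\sum_{d\mid L}\mu(d)/d=\varphi(L)/L$, criterion \eqref{eq:modular} shows that
$$
h_1:=H-t\,(E-f)\qquad\text{and}\qquad h_2:=V_LH-\frac tL\,(E-f)
$$
are modular forms of weight $2$ on $\Gamma_0(rL)$. The form $h_3(z):=h_2(z/L)$ is then invariant under every $\mat abcd\in\SL_2(\Z)$ with $L\mid b$ and $r\mid c$. In particular, $h_1$ and $h_3$ are forms on $\Gamma(rL)$, and
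$$
h_1\equiv H\equiv h_3\pmod\ell .
$$

Take $n=rL$. As $\ell\nmid n$, the $q$-expansion principle gives an action of all of $\SL_2(\Z)$ on the reductions modulo $\lambda$ of the $\cO$-integral forms in $M_2(\Gamma(n))$. The reduction of $H$ is fixed by $\pm\mat1101$, because $h_1$ is. It is fixed by $\mat10r1$, because $h_3$ is. For $r\in\{2,3\}$ these matrices generate $\Gamma_0(r)$. Therefore $h_1|_2\gamma\equiv H\pmod\lambda$ for all $\gamma\in\Gamma_0(r)$.

Let $m=[\Gamma_0(r):\Gamma_0(rL)]$. The product
$$
\prod_{\gamma\in\Gamma_0(rL)\backslash\Gamma_0(r)}h_1|_2\gamma
$$
is a form of weight $2m$ on $\Gamma_0(r)$, and it is congruent to $H^m=q^m+\cdots$ modulo $\lambda$. Sturm's bound gives $m\leq 2m(r+1)/12\leq 2m/3$, a contradiction.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}
We prove Theorem \ref{thm:main} in the following more precise form.

\begin{thm}
Let $\m\subset\T(N)$ be an Eisenstein maximal ideal of residue characteristic $\ell$. There is a divisor $M>1$ of $N$ such that $\m=(\ell,I_{M,N})$ and $\ell$ divides the order of $C_{M,N}$. In particular, $\cC_N[\m]\neq0$.
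\end{thm}

\begin{proof}
Choose $M\mid L\mid N$ as in Proposition \ref{prop:class}; then $L>1$. If $M=1$ or $M=L$, Theorem \ref{thm:char}(2) and (3) provide a prime $p\mid L$ with $p\equiv1\pmod\ell$. Inserting such a prime into $M$, or removing it, changes neither $(\ell,I_{M,L})$ nor $(\ell,I_{M,N})$, and it preserves the condition $\ell\nmid L/M$.

\begin{itemize}
\item Suppose that $L$ is composite. By the above we may assume that $1<M<L$. By Theorem \ref{thm:char}(1), $\ell$ divides $\kappa(M,L)$, and hence its integer multiple $\kappa(M,N)$.

\item Suppose that $L=p$ is prime. Then $p\equiv1\pmod\ell$, so $p$ is odd, we may take $M=p$, and $(\ell,I_{1,p})$ is maximal. By Theorem \ref{thm:char}(3), $\ell$ divides $(p-1)/2$, so it does not divide $(p+1)/2$. The ideal $(\ell,I_{2,2p})$ is maximal by Lemma \ref{lem:cong}(2). So by Theorem \ref{thm:char}(1), $\ell$ divides
$$
\kappa(2,2p)=\frac{p-1}{12}\cdot\frac{p+1}2 .
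$$
Hence $\ell$ divides $(M-1)/12$.
\end{itemize}

In both cases, Proposition \ref{prop:order} shows that $\ell$ divides the order $n$ of $C_{M,N}$. The point $(n/\ell)\,C_{M,N}\in\cC_N$ is non-zero, and $\m=(\ell,I_{M,N})$ kills it by Proposition \ref{prop:res}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABR} S. Ahlgren, O. Beckwith and M. Raum, \textit{Scarcity of congruences for the partition function}, arXiv:2006.07645.

\bibitem{DDT} H. Darmon, F. Diamond and R. Taylor, \textit{Fermat's Last Theorem}, Current Developments in Mathematics 1995, International Press, 1--154.

\bibitem{DR73} P. Deligne and M. Rapoport, \textit{Les sch\'emas de modules de courbes elliptiques}, Lecture Notes in Math. 349 (1973), 143--316.

\bibitem{Ed92} B. Edixhoven, \textit{The weight in Serre's conjectures on modular forms}, Invent. Math. 109 (1992), 563--594.

\bibitem{Li75} G. Ligozat, \textit{Courbes modulaires de genre 1}, M\'em. Soc. Math. France 43 (1975).

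\bibitem{M77} B. Mazur, \textit{Modular curves and the Eisenstein ideal}, Publ. Math. IH\'ES 47 (1977), 33--186.

\bibitem{NNWZZ} F. Najman, P. Nie, J. Wei, W. Zhu and K. Zou, \textit{Rational torsion of modular Jacobians}, arXiv:2612.16634.

\bibitem{Oh14} M. Ohta, \textit{Eisenstein ideals and the rational torsion subgroups of modular Jacobian varieties II}, Tokyo J. Math. 37 (2014), 273--318.

\bibitem{R83} K. Ribet, \textit{Mod $p$ Hecke operators and congruences between modular forms}, Invent. Math. 71 (1983), 193--205.

\bibitem{RW22} K. Ribet and P. Wake, \textit{Another look at rational torsion of modular Jacobians}, Proc. Natl. Acad. Sci. USA 119 (2022); arXiv:2206.05321.

\bibitem{Sh71} G. Shimura, \textit{Introduction to the arithmetic theory of automorphic functions}, Princeton University Press, 1971.

\bibitem{Ste85} G. Stevens, \textit{The cuspidal group and special values of $L$-functions}, Trans. Amer. Math. Soc. 291 (1985), 519--550.

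\bibitem{Stu87} J. Sturm, \textit{On the congruence of modular forms}, Lecture Notes in Math. 1240 (1987), 275--280.

\bibitem{Wi88} A. Wiles, \textit{On ordinary $\lambda$-adic representations associated to modular forms}, Invent. Math. 94 (1988), 529--573.

\bibitem{Yoo16} H. Yoo, \textit{On Eisenstein ideals and the cuspidal group of $J_0(N)$}, Israel J. Math. 214 (2016), 359--377; arXiv:1502.01571.

\bibitem{Yoo19} H. Yoo, \textit{On rational Eisenstein primes and the rational cuspidal groups of modular Jacobian varieties}, Trans. Amer. Math. Soc. 372 (2019), 2429--2466; arXiv:1510.03016.

\end{thebibliography}

\end{document}
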